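# Online Preprocessing for Orthogonal Range Reporting Requires $\Omega(n\sqrt{\lg n}/\lg\lg n)$ Time, with Applications to Text Indexing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many orthogonal range search structures over $n$ points in an $n\times n$ grid can be built in $O(n\sqrt{\lg n})$ time. We prove that this bound is optimal, up to a factor of $\lg\lg n$, whenever the structure is built online, that is, when it must answer queries while the points arrive. In the cell-probe model with $\Theta(\lg n)$-bit cells, any data structure that answers three-sided range emptiness queries in polylogarithmic time needs $\Omega(\sqrt{\lg n}/\lg\lg n)$ amortized time per insertion. The bound is unconditional. It holds with unlimited space, with Las Vegas randomization, without deletions, and when the points arrive in order of $x$-coordinate. It shows that the exponent $1/2$ in the best known update time for dynamic three-sided range reporting is optimal. We also apply our result to range successor, range maximum and the online construction of text indexes.

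## 1 Introduction

In two-dimensional orthogonal range search, a set of points is stored so that questions about the points in an axis-aligned rectangle can be answered quickly. *Range emptiness* asks whether the rectangle contains a point, *range reporting* lists the points in it, and *range successor* finds the lowest of them. A rectangle is *three-sided* if it is unbounded in one direction.

The time needed to build such structures is governed by the factor $\sqrt{\lg n}$. Chan and Pătrașcu [6] obtained $O(n\sqrt{\lg n})$ preprocessing time for range counting. The same bound was later achieved for wavelet trees [3, 16] and for linear-space range successor [5]. Gao, He and Nekrich [9] achieved it for range reporting, range successor and sorted range reporting with optimal query times. The factor also appears in the construction of text indexes [9, 15] and in the update time of dynamic range search [7, 21].

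These algorithms all balance two ways of moving a point: it travels alone at the cost of one memory access, or a short piece of it travels with others in one word. It is natural to ask whether this balance is inherent in the problems. We show that it is inherent in the online setting, with no restriction on how a data structure encodes its contents.

**Previous Work.** For dynamic range reporting with the optimal query time $O(\lg n/\lg\lg n+k)$, where $k$ is the output size, Mortensen [14] obtained $O(\lg^{7/8+\epsilon}n)$ update time. Wilkinson [21] improved the three-sided case, and achieved $O(\lg^{1/2+\epsilon}n)$ amortized time for insertion-only three-sided emptiness. Chan and Tsakalidis [7] obtained $O(\lg^{2/3+o(1)}n)$ amortized update time for general rectangles and $O(\lg^{1/2+\epsilon}n)$ for three-sided ones.

The known unconditional lower bounds address query time. Alstrup, Husfeldt and Rauhe [2] proved that fully dynamic range emptiness with update time $t$ and word size $w$ needs query time $\Omega(\lg n/\lg(tw))$. This says nothing about $t$ once a query may take logarithmic time. The stronger bound of Ko [12] for dynamic Boolean problems also concerns query time. Pătrașcu and Demaine [17] proved lower bounds on update time for partial sums, but these are useful only when the weights fill a substantial part of a word. Limits on buffering are known for dictionaries in external memory [10, 20]. To our knowledge, no superconstant lower bound was known on the insertion time of range reporting with arbitrary polylogarithmic query time.

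For offline preprocessing, Kempa and Kociumaka [11] showed that improving the $O(n\sqrt{\lg n})$ bound for many problems would yield a faster algorithm for dictionary matching. This evidence is conditional. Arguments that treat data as indivisible are also unsafe, as coding is now known to speed up integer sorting in external memory [1].

**Our Results.** We prove the following in the cell-probe model, and hence for the word RAM:

- With $w$-bit cells, three-sided range emptiness with query time $Q$ requires amortized insertion time
$$\Omega\left(\frac{\lg n}{\sqrt w\,\lg(Qw)}\right),$$
even if points arrive in order of $x$-coordinate. For $w=\Theta(\lg n)$ and polylogarithmic $Q$, this is $\Omega(\sqrt{\lg n}/\lg\lg n)$.
- The same $\Omega(\sqrt{\lg n}/\lg\lg n)$ bound holds for range reporting, range successor, sorted range reporting and dynamic range maximum. Thus the exponent $1/2$ in the three-sided results of [7, 21] cannot be lowered.
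- An index with polylogarithmic query time for a binary text of length $\ell$, received one word at a time, takes $\Omega(\ell/(\sqrt{\lg \ell}\,\lg\lg \ell))$ time to maintain.

A simple structure with $O(\sqrt{\lg n})$ amortized insertion time shows that the first bound is tight within a factor of $\lg\lg n$ when $w=\Theta(\lg n)$.

We do not prove a lower bound for offline preprocessing. In the cell-probe model, an offline algorithm can read its input, compute for free and write the result, so that question needs different methods.

**Overview of Our Approach.** We start from the information transfer method [17]. It divides time into units at many scales and counts, at each scale, the cells written in one unit and read in a later one. Applied directly, it is too weak. The answers to range queries require only a few bits about each point to be passed on at each scale, which adds up to about one word per point.

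We therefore hide *which* bits are needed. At each scale, roughly one point in $\sqrt w$ belongs to a cluster. The members of a cluster arrive in different units, and their $y$-coordinates agree up to a random position inside a digit of about $\sqrt w$ bits. A query asks whether some member has a given value immediately after this position. It has no time to visit all members, so the insertions must bring these values together.

Nothing inside a unit reveals which of its points are members, or which positions matter. A data structure can look this up for each point, or pass on the whole digit of every point, or return later to fetch the members one by one. Ignoring factors of $\lg(Qw)$, each option costs at least about $1/\sqrt w$ probes per point, and there are about $\lg n$ scales.

To rule out all other strategies, we first prove a lower bound for a communication game (Section 3). We then construct an insertion sequence that contains this game at every scale (Section 4), and turn a fast data structure into a protocol (Section 5).

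Several tools are borrowed. The game is a two-round form of augmented indexing, in the spirit of round elimination [13]. Lemma 1 removes a message by taking high moments, as in the multi-instance technique [8]. Lemma 2 uses the conditioning familiar from direct sum theorems [4]. Naming many cells at once as a subset [18] and summarizing probed cells by a filter [19] are ideas of Pătrașcu and Thorup.

## 2 Preliminaries

**Notation.** We write $[a]$ for $\{0,\dots,a-1\}$ and $\lg$ for the binary logarithm. We assume that $n$ is a power of two and set $L=\lg n$. A *dyadic interval* has the form $[i2^j,(i+1)2^j-1]$. For $1\le h\le a$, a set of size $a$ has at most $(ea/h)^h$ subsets of size at most $h$.

**The Model and the Problem.** The memory consists of cells of $w\ge L$ bits with $w$-bit addresses. A *probe* reads a cell and may overwrite it. Computation and a shared random string are free, and an operation leaves no information outside the memory.

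In *online range emptiness*, the points $(0,y_0),(1,y_1),\dots,(n-1,y_{n-1})$ are inserted in this order, where $y_x\in[n]$. After any insertion, a query may ask whether a rectangle $[x,\infty)\times[y,y']$ contains a point. Answers must always be correct.

The amortized insertion time is $t\ge1$ if every sequence of $n$ insertions makes at most $tn$ probes in expectation. The query time is $Q\ge1$ if every query, after every sequence of insertions, makes at most $Q$ probes in expectation.

**Entropy.** Besides the chain rule, we use three standard facts.

- **(F1)** If no function of $Y$ equals $X$ with probability more than $\pi$, then $H(X\mid Y)\ge\lg(1/\pi)$.
- **(F2)** (Pinsker.) Suppose that $X$ takes values in a set of size $K$, and that $X'$ is uniform on this set and independent of $Y$. Then $(X,Y)$ and $(X',Y)$ have statistical distance at most $\sqrt{\lg K-H(X\mid Y)}$.
- **(F3)** (Fano.) If $V$ is an $r$-bit string and $\Lambda$ is a random set of at most $2^{7r/8}$ such strings, then $H(V\mid\Lambda)\le 1+r-\Pr[V\in\Lambda]\cdot r/8$.

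**Parameters.** We set
$$f=\lceil20\lg(Qw)\rceil,\qquad F=2^f,\qquad r=2f,\qquad G=\lceil\sqrt w/f\rceil,$$
$$\Delta=3Gr,\qquad K=G(G+1),\qquad N=100K^2r.$$
In Sections 3 to 5 we assume, for a contradiction, that
$$1\le t\le\frac{\gamma L}{Gf^2},\tag{1}$$
where $\gamma\le1/1000$ is a sufficiently small positive absolute constant. Since $L\le w\le G^2f^2$, assumption (1) implies
$$t\le\gamma G,\qquad 1000\le1/\gamma\le G\le w,\qquad f\le w,\qquad r\ge100,\qquad \Delta\le L/4.\tag{2}$$

**Digits and Stems.** A *chunk* is a string of $r$ bits, and a *digit* is a string of $3G$ chunks, that is, of $\Delta$ bits. A random *stem* is obtained by choosing $p$ uniformly from $\{G,\dots,2G-1\}$ and then choosing $p$ uniform chunks. A digit is *grown* from a stem by appending uniform chunks, and its *tip* is the first appended chunk.

A digit grown from a random stem is uniform and independent of the length of the stem. Hence the digit alone does not reveal where its tip is.

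## 3 A Lower Bound for Guessing Tips

Our game has $M\ge100$ independent *groups*. For each $j\in[M]$ and $k\in[G+1]$, Bob holds a list of $N$ independent random stems. Let $B$ denote all of his lists.

In each group $j$, a *selection* $(k_j,i_j)\in[G+1]\times[N]$ is drawn uniformly. It picks the $i_j$-th stem of list $(j,k_j)$. Alice receives a tuple $Z_j$ of $G+1$ digits, in which digit $k_j$ is grown from the selected stem and the other digits are uniform. We use three further variables for group $j$:

- the *site* $S_j=(k_j,p_j)$, where $p_j$ is the number of chunks in the selected stem;
- the pair $E_j$ consisting of $k_j$ and the selected stem;
- the tip $V_j$ of the grown digit.

A site has $K$ possible values. We write $Z$, $S$ and $E$ for the tuples over all groups. Note that $Z$ is uniform, and that $S_j$ and $Z_j$ together determine $E_j$ and $V_j$.

Let $b=KrM/100$. A *protocol* consists of a set $\mathcal C$ of pairs $(Z,B)$ with $\Pr[\mathcal C]\ge1/2$ and a function $T$ on $\mathcal C$, called the *transcript*, with the following properties.

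- **(P1)** If $(Z,B)$ and $(Z',B')$ are in $\mathcal C$ and have the same transcript, then $(Z,B')$ is in $\mathcal C$ and has this transcript.
- **(P2)** $T$ takes at most $2^b$ values.
- **(P3)** There are a set of at most $2^{M/100}$ *hints*, a function $\varphi$ taking at most $2^b$ values, and a function $\psi$, such that every $(Z,B)\in\mathcal C$ has a hint $D$ with $T=\psi(Z,\varphi(B,D),D)$.

Informally, both players see a short hint that may depend on both inputs. Bob then sends a long message $\varphi(B,D)$, and Alice replies with $T$. We first show that Alice learns little about the sites.

**Lemma 1.** *In any protocol, conditioned on $\mathcal C$, we have $H(S\mid T,Z)\ge M\lg K-M/20$.*

*Proof.* We begin without conditioning on $\mathcal C$. Fix a function $\sigma$ that guesses $S$ from $Z$, let $u(B)=\Pr[S=\sigma(Z)\mid B]$, and let $q=Kr$. We claim that
$$\mathbb E[u(B)^q]^{1/q}\le(1.01/K)^M.\tag{3}$$

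Draw $B$, and then perform $q$ independent trials, each of which draws new selections and a new $Z$. The probability that $S=\sigma(Z)$ in all trials is $\mathbb E[u(B)^q]$. Consider one trial, and condition on the outcomes of all earlier trials, including the stems they selected. The remaining stems are still independent and random, and the groups of the current trial are independent.

Let $\theta_j(z)$ be the probability that group $j$ selects a stem that was selected before and that $Z_j=z$. Then $\sum_z\theta_j(z)\le q/N$. The probability that group $j$ selects a new stem and that $(S_j,Z_j)$ takes a given value is at most $2^{-(G+1)\Delta}/K$. Hence the current trial succeeds with probability at most
$$\sum_{z_0,\dots,z_{M-1}}\ \prod_j\left(\frac{2^{-(G+1)\Delta}}{K}+\theta_j(z_j)\right)\le\left(\frac1K+\frac qN\right)^M=\left(\frac{1.01}{K}\right)^M.$$
This proves (3).

Now fix a function $\Gamma$ that guesses $S$ from $(T,Z)$, and fix a hint $D$. For each value $\beta$ of $\varphi(B,D)$, apply (3) to $\sigma(Z)=\Gamma(\psi(Z,\beta,D),Z)$. By Hölder's inequality and concavity,
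$$\Pr\big[S=\Gamma(\psi(Z,\varphi(B,D),D),Z)\big]\le\sum_\beta\Pr[\varphi(B,D)=\beta]^{1-1/q}\left(\frac{1.01}{K}\right)^M\le2^{b/q}\left(\frac{1.01}{K}\right)^M.$$
Here $b/q=M/100$. We sum over all hints and use (P3) and $\Pr[\mathcal C]\ge1/2$ to obtain
$$\Pr[S=\Gamma(T,Z)\mid\mathcal C]\le2\cdot2^{M/50}\cdot(1.01/K)^M\le2^{M/20}K^{-M}.$$
The lemma follows from (F1). ∎

Since Alice does not know the sites, her reply cannot concentrate on the tips.

**Lemma 2.** *Consider any protocol. For each $j$, let $\Lambda_j$ be a set of at most $2^{7r/8}$ chunks that is determined by $B$, $T$ and the selections. Conditioned on $\mathcal C$, the expected number of groups $j$ with $V_j\in\Lambda_j$ is less than $M/2$.*

*Proof.* All distributions in this proof are conditioned on $\mathcal C$. Let $C_j=(T,Z_{<j},E_{>j})$, and define
$$a_j=(G+1)\Delta-H(Z_j\mid C_j),\qquad d_j=\lg K-H(S_j\mid C_j,Z_j).$$

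We first bound the sums of these quantities. We have $H(Z)\ge M(G+1)\Delta-1$, $H(T)\le b$ and $H(E)\le2\Delta M$. By the chain rule,
$$\sum_jH(Z_j\mid C_j)\ge H(Z\mid T,E)\ge H(Z)-H(T)-H(E).$$
Therefore
$$\sum_ja_j\le b+3\Delta M=\left(\frac1{100}+\frac9{G+1}\right)KrM.\tag{4}$$
The pair $(C_j,Z_j)$ is a function of $(T,Z,S_{>j})$. The chain rule in reverse order and Lemma 1 thus give
$$\sum_jd_j\le M\lg K-H(S\mid T,Z)\le M/20.\tag{5}$$

Next we show that $\Lambda_j$ and $Z_j$ are independent given $(C_j,E_j)$. By (P1), the pairs with a given transcript form a product set $\mathcal A_T\times\mathcal B_T$. Given $B$, the selections and $T$, the tuple $Z$ is uniform among the members of $\mathcal A_T$ that are consistent with $E$. If we also fix $Z_{<j}$, then the distribution of $Z_j$ depends only on $T$, $Z_{<j}$ and $E_{\ge j}$, as required.

We can therefore sample $(C_j,Z_j,S_j)$ first, and then sample $\Lambda_j$ from its conditional distribution given $(C_j,E_j)$. Consider an *ideal experiment* that does the same, except that $S_j$ is uniform and independent of $(C_j,Z_j)$. In it, $E_j$ and $V_j$ are computed from $S_j$ and $Z_j$, and $\Lambda_j$ is empty if its conditional distribution is undefined. By (F2), the real and ideal experiments have statistical distance at most $\sqrt{d_j}$.

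Order the chunks of $Z_j$ digit by digit. Define the deficiency of a chunk as $r$ minus its entropy given $C_j$ and all preceding chunks. The deficiencies are nonnegative and sum to $a_j$. In the ideal experiment, $V_j$ is one of $K$ chunks, chosen uniformly, and $E_j$ reveals only its position and some of the chunks preceding it. Thus
$$H(V_j\mid\Lambda_j)\ge H(V_j\mid C_j,E_j)\ge r-a_j/K.$$
By (F3), $V_j\in\Lambda_j$ holds in the ideal experiment with probability at most $8/r+8a_j/(Kr)$.

We add $\sqrt{d_j}$ and average over $j$. By (2), (4), (5) and concavity, the average probability of $V_j\in\Lambda_j$ in the real experiment is at most
$$\sqrt{\frac1{20}}+\frac8r+\frac8{100}+\frac{72}{G+1}<\frac12.\qquad∎$$

## 4 Construction of the Hard Insertion Sequence

Each $y$-coordinate consists of $J=\lfloor L/\Delta\rfloor$ digits, numbered from $0$ starting at the most significant end, followed by zeros. We identify a point with its $x$-coordinate. The *$g$-prefix* of $x$ consists of digits $0,\dots,g-1$ of $y_x$. For $g\ge1$, a *$g$-block* is a dyadic interval of $2^{g\Delta}/8$ points.

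A *level* is a pair $(g,c)$ with $1\le g<J$ and $c\in[G]$. For this level, let $m=2^{g\Delta}F^c$ and define the following.

- A *unit* is a dyadic interval of $m$ points.
- An *epoch* is a dyadic interval of $mF$ points, so it consists of $F$ units.
- The *track* of a point consists of its $g$-prefix and the rank of its $g$-block within its unit. There are $2^{g\Delta}\cdot8F^c=8m$ tracks.

Since $F^G=2^{\Delta/6}$, the ranges $(m,mF]$ of different levels are disjoint, and $mF\le n$.

For every level, every epoch of that level and every track, we draw a list of $N$ random stems. Digit $0$ of each point is uniform. For each point $x$ and each $g\ge1$, we draw a uniform *class* $c\in[2G]$, a uniform index $i\in[N]$ and a uniform digit $U$. All these choices are independent. Digit $g$ of $y_x$ is then defined, for $g=1,2,\dots$ in turn, as follows.

- If $c\ge G$, the digit is $U$.
- If $c<G$, we take the list of level $(g,c)$ that belongs to the epoch and the track of $x$. The digit is $U$ with its beginning overwritten by the $i$-th stem of this list.

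Given all choices made for the earlier digits, digit $g$ of any one point is uniform. Hence every $g$-prefix is uniform. The next lemma shows that sharing stems creates few collisions.

**Lemma 3.** *For any point $x$ and any $1\le g<J$, the expected number of other points in the $g$-block of $x$ that have the same $g$-prefix as $x$ is at most $1/4$.*

*Proof.* We use induction on $g$. For $g=1$, the expectation is at most $1/8$.

For the step from $g$ to $g+1$, observe that every epoch used to define digits $1,\dots,g-1$ lies inside one $g$-block. Thus the $g$-prefixes in different $g$-blocks are independent. In expectation, each $g$-block not containing $x$ has $1/8$ points with the $g$-prefix of $x$. The $(g+1)$-block of $x$ therefore contains, in expectation, at most $1/4+2^\Delta/8$ other points with this prefix.

Let $x'$ be such a point. Unless $x$ and $x'$ use the same entry of the same list for digit $g$, their digits are independent and agree with probability $2^{-\Delta}$. If they use the same entry, then $x'$ lies in one of $F$ many $g$-blocks, which are determined by the class of $x$. These blocks contain at most $1/4+F/8\le F$ candidates $x'$ in expectation. The last $G$ chunks of the two digits are still independent, so the digits agree with probability at most $F^{-2G}$. The new expectation is at most
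$$2^{-\Delta}\left(\tfrac14+2^\Delta/8\right)+F^{1-2G}\le\tfrac14.\qquad∎$$

We now locate the game of Section 3 in this sequence. Fix a level $(g,c)$ and one of its units $s$, let $I$ be the epoch containing $s$, and set $\mu=m/G$. From now on, classes refer to digit $g$.

A point of $s$ is *eligible* if no other point of $s$ has its track, and its class is either $c$ or at least $G$. We divide the eligible points into consecutive groups of $G+1$ and ignore the remainder. A group is *valid* if exactly one of its members has class $c$. Let $M$ be the number of valid groups.

Let $Z$ consist of digit $g$ of each member of each valid group. Let $B$ consist of the lists of this level and of the epoch $I$ that belong to the tracks of these members. The *context* consists of the valid groups and all random choices other than $B$ and the triples (class, index, $U$) drawn for digit $g$ of these members.

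**Lemma 4.** *With probability at least $1/16$, we have $M\ge\mu/16$. Given any context, $(Z,B)$ is distributed as in the game with $M$ groups. Moreover, the insertions before $I$ are fixed, those in $s$ are determined by $Z$, and the other insertions in $I$ are determined by $B$.*

*Proof.* Classes are independent of $g$-prefixes. By Lemma 3, a point is eligible with probability at least $\frac34\cdot\frac{G+1}{2G}$, so the expected number of groups is at least $3\mu/8-1$. Given the set of eligible points, each of them has class $c$ independently with probability $1/(G+1)$. A group is thus valid with probability $(G/(G+1))^G\ge1/e$. Since $\mu\ge2^\Delta/G\ge1600$, we get $\mathbb E[M]\ge\mu/8$. As $M\le\mu$, the first claim follows.

The members of valid groups have distinct tracks, so their lists are independent. The only condition that the context places on the choices it omits is that, in each valid group, one member has class $c$ and the others have class at least $G$. The position of the former member and its index form a uniform selection. This gives the distribution of the game.

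Once digit $g$ of a point is known, its later digits are determined by the context. The lists in $B$ are used only within $I$, and within $s$ they are used only by members of valid groups. The last claim follows. ∎

For a fixed context, the functions in Lemma 4 assign an insertion sequence to *every* pair $(Z,B)$, including pairs of probability zero. We call the execution of this sequence up to the end of $I$ the *run* $(Z,B)$.

## 5 A Lower Bound for Online Orthogonal Range Emptiness

Consider a data structure satisfying (1). We first find a level at which it transfers few cells, and then turn it into a protocol.

For a unit $s$ in an epoch $I$, let $W$ be the set of cells probed by the insertions in $s$. Let $W^-$ and $W^+$ be the sets of cells probed by the insertions of $I$ before $s$ and after $s$, respectively.

**Lemma 5.** *There is a level such that, for a uniformly random unit $s$ of this level, both $\mathbb E|W\cap W^-|$ and $\mathbb E|W\cap W^+|$ are at most $12\gamma\mu/f$.*

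*Proof.* Charge a probe to a level if the previous probe of the same cell took place in the same epoch of that level but in a different unit. The ranges $(m,mF]$ are disjoint, so a probe is charged to at most one level. By (2), the number of levels is
$$(J-1)G\ge\frac{LG}{2\Delta}=\frac L{12f}.$$
Hence some level has expected charge at most $12ftn/L\le12\gamma n/(Gf)$.

For each cell in $W\cap W^-$, its first probe in $s$ is charged to this level. For each cell in $W\cap W^+$, so is its first probe after $s$. In either case, different pairs of a unit and a cell give different probes. Averaging over the $n/m$ units proves the lemma. ∎

We fix this level and let $s$ be a uniformly random unit. Let $\rho$ be an independent, uniformly random function from addresses to $[mF^2]$. We add $s$, $\rho$ and the random string of the data structure to the context. The *transcript* of a run is $T=(\Phi,Y^-,Y^+)$, where

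- $\Phi=\rho(W)$;
- $Y^-$ lists the cells $a\in W^-$ with $\rho(a)\in\Phi$, together with their contents at the beginning of $s$;
- $Y^+$ lists the cells $a\in W$ with $\rho(a)\in\rho(W^+)$, together with their contents at the end of $s$.

**Lemma 6.** *Fix a context, and suppose that the runs $(Z,B)$ and $(Z',B')$ have the same transcript. Then the run $(Z,B')$ executes the insertions in $s$ exactly as $(Z,B)$ does, executes the other insertions exactly as $(Z',B')$ does, and has the same transcript.*

*Proof.* The execution before $s$ depends only on $B'$. Consider a cell $a$ with $\rho(a)\in\Phi$ at the beginning of $s$. Under both $B$ and $B'$, it holds the content given in $Y^-$ if it is listed there, and its content from the beginning of $I$ otherwise. The run $(Z,B)$ probes only such cells during $s$, so $(Z,B')$ executes $s$ in the same way.

In each of the two given runs, $\rho(Y^+)=\Phi\cap\rho(W^+)$, and $Y^+$ lists every cell of $W$ whose hash value is in this set. Let $a$ be a cell probed after $s$ in the run $(Z',B')$. We compare its contents at the end of $s$ in the runs $(Z,B')$ and $(Z',B')$, which agree before $s$.

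If $\rho(a)\notin\Phi$, neither run probes $a$ during $s$. Otherwise $\rho(a)\in\rho(Y^+)$. Then either $a$ is listed in $Y^+$ with its content, or again neither run probes it during $s$. The contents agree in all cases, so the insertions after $s$ are executed identically.

The run $(Z,B')$ thus takes $W$ from $(Z,B)$, and takes $W^-$ and $W^+$ from $(Z',B')$. Its $\Phi$ and $Y^-$ are unchanged. Its $Y^+$ lists the cells of $W$ with hash value in $\Phi\cap\rho(W^+)$, so it is unchanged as well. ∎

We next use queries to guess tips. The epoch $I$ has $8mN$ list entries at our level. For such an entry $\alpha$ and a chunk $v$, we define a query $q(\alpha,v)$, asked at the end of $I$. It asks whether some point of $I$ has a $y$-coordinate that begins with the $g$-prefix of the track of $\alpha$, followed by the stem in $\alpha$, followed by $v$. As $I$ ends with the latest point, this is a three-sided query.

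Given the context and the run $(Z,B)$, let $\Lambda(\alpha)$ be the set of chunks $v$ for which $q(\alpha,v)$ is nonempty in some run $(Z',B)$ with the same transcript. For a fixed context, this set is determined by $\alpha$, $B$ and $T$. If group $j$ selects $\alpha$, then $V_j\in\Lambda(\alpha)$, as we may take $Z'=Z$.

**Lemma 7.** *Let $A=1000\gamma Gm$ and $h=26000\gamma\mu/f$. With probability at least $0.996$, all of the following hold:*

1. *$|W|\le A$ and $|W^-\cup W^+|\le AF$.*
2. *$Y^-$ and $Y^+$ together list at most $h$ cells.*
3. *At most $\mu/64$ entries $\alpha$ have $|\Lambda(\alpha)|>2^{7r/8}$.*

*Proof.* The expected numbers of probes in $s$ and in $I$ are at most $tm$ and $tmF$. Since $t\le\gamma G$, property 1 fails with probability at most $2/1000$. This property does not depend on $\rho$. In the rest of the proof, all counts are taken to be zero when it fails. Note that $A\le Gm$.

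Apart from the cells in $W\cap W^-$ and $W\cap W^+$, a cell is listed only because of a hash collision. For each of $Y^-$ and $Y^+$, the expected number of such cells is at most
$$\frac{A\cdot AF}{mF^2}\le\frac{G^3\mu}{F}\le\frac{\gamma\mu}{f},$$
by (2) and $F\ge w^{20}$. By Lemma 5, the expected number of listed cells is at most $26\gamma\mu/f$. It exceeds $h$ with probability at most $1/1000$.

For property 3, consider two runs $(Z,B)$ and $(Z',B)$ with the same transcript. By Lemma 6, their final memories agree on $W^+$ and on all cells whose hash value is not in $\Phi$. Hence, if $v\in\Lambda(\alpha)$, one of the following happens to $q(\alpha,v)$ in the actual run:

- (a) it is nonempty;
- (b) it probes a cell in $W\setminus W^+$;
- (c) it probes a cell outside $W$ whose hash value is in $\Phi$.

We bound the expected number of pairs $(\alpha,v)$ of each kind.

For (a), a point of $I$ makes one query nonempty for each entry whose prefix and stem it matches. At most $8F^{G-1}N\le F^{2G}$ entries have its $g$-prefix. Except for the entry that the point itself uses, each of them matches with probability at most $2^{-Gr}=F^{-2G}$. Summing over the points of $I$ gives at most $2mF$ pairs.

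The $8mNF^2$ queries make at most $8mNF^2Q$ probes in expectation. Given the epoch, the insertion sequence and the random string, a cell belongs to $W\setminus W^+$ for at most one of the $F$ choices of $s$. So (b) contributes at most $8mNFQ$ pairs. A cell outside $W$ has its hash value in $\Phi$ with probability at most $A/(mF^2)\le1/F$. So (c) also contributes at most $8mNFQ$ pairs.

It follows that $\mathbb E\sum_\alpha|\Lambda(\alpha)|\le18mNFQ$. We have $2^{7r/8}=F^{7/4}$, $N\le800w^5$ and $F^{3/4}\ge(Qw)^{15}$. The expected number of entries with $|\Lambda(\alpha)|>2^{7r/8}$ is therefore at most
$$\frac{18GNQ}{F^{3/4}}\,\mu\le\frac{\mu}{64000}.$$
This number exceeds $\mu/64$ with probability at most $1/1000$. Adding the failure probabilities proves the lemma. ∎

We can now prove our main result.

**Theorem 8.** *In the cell-probe model with cells of $w\ge\lg n$ bits, any data structure for online range emptiness with query time $Q$ has amortized insertion time*
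$$t=\Omega\left(\frac{\lg n}{\sqrt w\,\lg(Qw)}\right).$$
*This holds even if every query is a product of two dyadic intervals whose $x$-interval ends at the latest point.*

*Proof.* Suppose that (1) holds. The number $M$ is determined by the context. By Lemmas 4 and 7, there is a context with $M\ge\mu/16\ge100$ in which all three properties of Lemma 7 hold with probability at least $1-16\cdot0.004>0.93$. Fix this context.

Let $\mathcal C$ be the set of pairs $(Z,B)$ that satisfy $|W|\le A$, $|W^-|\le AF$ and property 2. Then $\Pr[\mathcal C]>0.93$. We check that $\mathcal C$ and $T$ form a protocol. Property (P1) follows from Lemma 6.

For (P2), the set $\Phi$ is a subset of $[mF^2]$ of size at most $A$, where $A\ge1000m$. It can be described in $O(fA)=O(\gamma G^2f\mu)$ bits. The lists $Y^-$ and $Y^+$ can be described in $O(hw)$ bits, which is also $O(\gamma G^2f\mu)$ because $w\le G^2f^2$. On the other hand,
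$$b=KrM/100\ge G^2f\mu/800.$$
So (P2) holds if $\gamma$ is small enough.

For (P3), the hint gives the ranks, in order of address, of the cells of $Y^-$ within $W^-$ and of the cells of $Y^+$ within $W$. Since $eAF/h\le F^2$, the number of hints is at most
$$(eAF/h)^{2h}\le2^{4fh}=2^{O(\gamma\mu)}\le2^{M/100}$$
for small $\gamma$. From $B$ and the hint, $\varphi$ simulates the insertions before $s$ and outputs $Y^-$. From $Z$, $Y^-$ and the hint, $\psi$ simulates the insertions in $s$, using $Y^-$ on top of the fixed memory at the beginning of $I$. This yields $W$, $\Phi$ and $Y^+$.

Let $\Lambda_j$ be the set $\Lambda(\alpha)$ for the entry $\alpha$ selected by group $j$ if this set has size at most $2^{7r/8}$, and let $\Lambda_j$ be empty otherwise. Different groups select different entries. Whenever property 3 holds, we thus have $V_j\in\Lambda_j$ for all but $\mu/64\le M/4$ groups. Conditioned on $\mathcal C$, the expected number of groups with $V_j\in\Lambda_j$ is at least $0.93\cdot3M/4>M/2$. This contradicts Lemma 2.

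Hence $t>\gamma L/(Gf^2)$. If $\sqrt w\ge f$, then $G\le2\sqrt w/f$, and so $t>\gamma L/(2\sqrt w\,f)$. If $\sqrt w<f$, then $L/(\sqrt w\,f)<1\le t$. Finally, all queries $q(\alpha,v)$ have the form stated in the theorem. ∎

## 6 Online Preprocessing in $O(n\sqrt{\lg n})$ Time

To show that Theorem 8 is nearly tight, we give an upper bound for the same setting. It adapts the word-packing scheme of Chan and Pătrașcu [6], and we include it for completeness.

**Lemma 9.** *On a word RAM with $w=\Theta(\lg n)$, the points $(0,y_0),\dots,(n-1,y_{n-1})$ can be inserted in $O(n\sqrt{\lg n})$ total time so that, after any insertion, the points in any rectangle can be counted in $O(\lg^2n)$ time.*

*Proof.* Let $d=\lceil\sqrt L\rceil$ and $\beta=\lfloor L/(2d)\rfloor$. We keep the complete binary trie of the $y$-coordinates in an array. A node is *major* if its depth is a multiple of $d$. Each major node stores the $x$-coordinates of the points below it in an extendable array. Each internal node has a packed buffer of fewer than $\beta$ strings of $d$ bits. It also has a bit vector recording the child taken by each string that has left the buffer, with a running count of ones after every $\beta$ bits.

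To insert a point, we visit its $O(\sqrt L)$ major ancestors. At each of them, we append $x$ to the array and the next $d$ bits of $y_x$, padded if necessary, to the buffer. When a buffer holds at least $\beta$ strings, we remove the oldest $\beta$. One lookup in a universal table of $o(n)$ bits gives their branching bits and splits them into two packed sequences. We append these sequences to the buffers of the children, unless the children are major nodes or leaves. Each such step moves $\beta$ strings down one edge in constant amortized time. The total time is $O(n\sqrt L+nL/\beta)=O(n\sqrt L)$.

To count the points below a node $v$ whose $x$-coordinate is less than $x$, we perform a binary search in the lowest major ancestor of $v$ and then walk down to $v$. Strings stay in order of insertion, so at each node the relevant ones form a prefix of those that have arrived there. We inspect the relevant strings in the buffer one by one, and map the others to the child by a rank query on the bit vector. This takes $O(L+d\beta)=O(L)$ time. A rectangle requires $O(L)$ such counts. ∎

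## 7 Applications

In this section, the word size is logarithmic in the input size and query times are worst-case.

**Dynamic range reporting, range successor and range maximum.** Three-sided emptiness reduces to each of these problems, so we have:

**Theorem 10.** *Each of the following requires $\Omega(\sqrt{\lg n}/\lg\lg n)$ amortized time per update:*

- *(a) three-sided range reporting, sorted or not, in $(1+k)\lg^{O(1)}n$ query time, under insertions of points in an $n\times n$ grid;*
- *(b) orthogonal range successor in $\lg^{O(1)}n$ query time, under such insertions;*
- *(c) range maximum in $\lg^{O(1)}n$ query time, over an array of $n$ integers from $[n+1]$ under assignments.*

*Proof.* For (a), run the reporting query for the time allowed when $k=0$. The rectangle is empty exactly if the query has finished without output. For (b), a rectangle is empty exactly if it has no lowest point. For (c), start with an array of zeros, and insert $(x,y)$ by assigning $x+1$ to position $y$. Then $[x,\infty)\times[y,y']$ is nonempty exactly if the maximum over positions $y,\dots,y'$ exceeds $x$. Theorem 8 applies in each case. ∎

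In particular, no online algorithm can improve the preprocessing times of [9] by more than a factor of $O(\lg\lg n)$, even with unlimited space and with polylogarithmic instead of optimal query time.

**Text indexing in sublinear time.** A packed binary text of length $\ell$ can be indexed offline in $O(\ell/\sqrt{\lg\ell})$ time [9, 15], whereas reading it takes only $O(\ell/\lg\ell)$ time. For online construction, almost all of this gap is unavoidable.

**Theorem 11.** *Suppose that a binary text of final length $\ell$ is received $\Theta(\lg\ell)$ bits at a time. Consider any index that can decide at any time, in $\lg^{O(1)}\ell$ time, whether a pattern of length $O(\lg\ell)$ occurs in the text received so far. Maintaining this index takes $\Omega(\ell/(\sqrt{\lg\ell}\,\lg\lg\ell))$ time in total.*

*Proof.* For a bit string $u$, let $\langle u\rangle$ be obtained by replacing each bit $a$ with $0a0$, and let $u^R$ be the reversal of $u$. To insert $(x,y)$, we write both coordinates with $L$ bits and append $\langle x^R\rangle\,11\,\langle y\rangle$ to the text. We add zeros to complete the last piece sent to the index. Each insertion uses $O(1)$ pieces, and $\ell=\Theta(n\lg n)$.

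The string $11$ occurs in the text only as a separator. A product of two dyadic intervals is specified by a prefix $u$ of $x$ and a prefix $v$ of $y$. It contains a point exactly if the pattern $\langle u^R\rangle\,11\,\langle v\rangle$ occurs in the text. By Theorem 8, the total time is $\Omega(n\sqrt{\lg n}/\lg\lg n)$, which is the stated bound. ∎
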